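# A short proof that the down-up walk on matchings mixes rapidly

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jain and Mizgerd proved that the down-up walk on $k$-edge matchings mixes in polynomial time when $k$ is at most $1-\delta$ times the matching number. We give a short, self-contained proof with a better bound. The idea is to route each $k$-matching towards a matching with $k+1$ edges. Every route is then a single pass through an alternating list of edges, and one count bounds the congestion.

## 1. Introduction

Let $G$ be a simple graph with $n$ vertices, $m$ edges, maximum degree $\Delta$ and matching number $\nu$. Let $\mathcal M_i$ be the set of matchings with $i$ edges, and put $N_i=|\mathcal M_i|$.

The *down-up walk* on $\mathcal M_k$ picks a uniformly random edge of the current matching and a uniformly random edge of $G$. It replaces the first by the second if the result lies in $\mathcal M_k$, and otherwise stays put. Write $Z\sim Z'$ if $|Z\setminus Z'|=1$. The transition matrix $P$ is symmetric, with
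$$P(Z,Z')=\frac1{km}\quad\text{for } Z\sim Z',\qquad P(Z,Z)\ge\frac1m .$$
Let $\gamma$ be its spectral gap. Let $t_{\rm mix}(\varepsilon)$ be the time needed to come within total variation distance $\varepsilon$ of the uniform distribution from the worst starting state. Throughout, $0<\varepsilon\le 1/2$.

**Previous work.** For $0<\delta<1$ and $1\le k\le(1-\delta)\nu$, Jain and Mizgerd [1] proved
$$t_{\rm mix}(\varepsilon)=O\big(n^{4/\delta}m^4k\log(1/\varepsilon)\big). \tag{1}$$
For bounded degree they obtained $O_{\Delta,\delta}(n^6k\log(1/\varepsilon))$. To my knowledge these are the best previous bounds in this range of $k$, and theirs is the only previous proof. The recent advances on Glauber dynamics for matchings [9] and on counting perfect matchings [10, 11] concern other chains.

**Results.**

**Theorem 1.** *For every $1\le k<\nu$,*
$$\frac1\gamma\le 4k(k+1)m^2\,\frac{N_{k-1}}{N_{k+1}} .$$

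**Theorem 2.** *If $0<\delta<1$ and $1\le k\le(1-\delta)\nu$, then*
$$t_{\rm mix}(\varepsilon)\le\Big\lceil 8\,\delta^{-2}\Delta^{2/\delta}k^2m^2\,\big(m+\ln(1/\varepsilon)\big)\Big\rceil .$$

Since $\delta^{-1}\le 2^{1/\delta}\le n^{1/\delta}$, $\Delta\le n$ and $k\le m$, Theorem 2 implies (1) with an absolute constant. For fixed $\delta$ it replaces $n^{4/\delta}$ by $n^{2/\delta}$. For bounded degree it gives $O_{\Delta,\delta}(n^3k^2\log(1/\varepsilon))$. It does not reach the bound $O_{\Delta,\delta}(n\log(n/\varepsilon))$ conjectured in [2].

**What is new.** The proof in [1] routes flow between pairs of $k$-matchings. If their symmetric difference has a cycle but no odd path, there is no room to switch the cycle. That proof therefore separates good pairs from bad pairs. It routes good pairs by a five-stage rule and sends bad pairs on a detour. It then bounds three kinds of congestion, the first by an analysis of seven cases.

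We use the fact that the variance of $f$ is at most its mean square distance from *any* constant. The destinations of the routes therefore need not be uniformly distributed, and we may aim at $(k+1)$-matchings, although they are not states of the walk. This has three effects.

- The symmetric difference always contains an augmenting path, so there are no bad pairs and no detours.
- One formula describes every step of every route, and a short count replaces the seven cases.
- The parameter $\delta$ disappears from the routing. It is used only to bound $N_{k-1}/N_{k+1}$.

**Credit.** The other ingredients are classical and also appear in [1]. They are the flow method [5, 6], encoding by a complementary matching [3], ordering the odd paths at random [4, 5], and short augmenting paths [8, 3]. A precedent for unequal endpoints is [7], which routes near-perfect matchings to perfect ones in a chain that has both as states. We assume no result from these papers.

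## 2. Proof of Theorem 1

Fix a total order on the edges of $G$. For $Y\in\mathcal M_{k+1}$, let $Y^-$ be $Y$ with its least edge removed. For each $X\in\mathcal M_k$ and $Y\in\mathcal M_{k+1}$ we construct a random route from $X$ to $Y^-$.

### The routes

The components of $X\triangle Y$ are alternating paths and cycles. Call a component *odd* or *even* according to its number of edges. Odd components are paths. Call one *$S$-heavy* if the edge set $S$ contains more than half of its edges.

Since $|Y|=|X|+1$, for some $j\ge0$ there are $j+1$ odd paths that are $Y$-heavy and $j$ that are $X$-heavy. A *schedule* is an ordering of these $2j+1$ paths with the $Y$-heavy ones in the odd positions. Choose one of the $(j+1)!\,j!$ schedules uniformly at random.

List the edges of $X\triangle Y$ by walking along one component after another. Take the odd paths first, as scheduled, and then the even components, in order of their least edges. Start each path at an end, and start each even component with an edge of $X$. Fix any remaining choices arbitrarily. The list alternates between $Y$ and $X$:
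$$y_1,\ x_1,\ y_2,\ x_2,\ \dots,\ x_{r-1},\ y_r\qquad (r\le k+1).$$
It has the following property.

> $(*)$ Two distinct edges of $X\cup Y$ meet only if they are consecutive in the list, or are the first and last edges of a cycle. In the latter case the edge of $X$ comes first.

For $1\le i\le r$, cut the list at $y_i$ and form two sets of $k$ edges:
$$\begin{aligned}
Z_i&=(X\cap Y)\cup\{y_1,\dots,y_{i-1}\}\cup\{x_i,\dots,x_{r-1}\},\\
W_i&=(X\cap Y)\cup\{x_1,\dots,x_{i-1}\}\cup\{y_{i+1},\dots,y_r\}.
\end{aligned}$$
Edges on opposite sides of $y_i$ are not consecutive. So by $(*)$, $Z_i$ is a matching. Likewise, the only two edges of $W_i$ that can meet are the first and last edges of a cycle through $y_i$. Hence
$$W_i\text{ is a }(k-1)\text{-matching together with one more edge.} \tag{2}$$

We have $Z_1=X$ and $Z_r=Y\setminus\{y_r\}$. Put $Z_{r+1}=Y^-$. The route is $Z_1,\dots,Z_{r+1}$. Its $i$th step is a move of the walk that inserts $y_i$, except that the last step may stay put.

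*Example.* Let $X=\{b,d\}$ and $Y=\{a,c,e\}$, where the edges $b,c,d,e$ form a 4-cycle in that order. The list $a,b,c,d,e$ gives $Z_1,Z_2,Z_3=\{b,d\},\{a,d\},\{a,c\}$ and $W_1,W_2,W_3=\{c,e\},\{b,e\},\{b,d\}$.

### The congestion

**Lemma 3.** *For all $Z\sim Z'$ in $\mathcal M_k$,*
$$\sum_{X\in\mathcal M_k}\ \sum_{Y\in\mathcal M_{k+1}}\Pr\big[\text{the route for }(X,Y)\text{ steps from }Z\text{ to }Z'\big]\le 2mN_{k-1}.$$

*Proof.* Let $y$ be the edge in $Z'\setminus Z$. A route that makes this step has $y_i=y$ and $Z_i=Z$ for a unique $i$. By (2), there are at most $mN_{k-1}$ possibilities for $W=W_i$. It suffices to show that each $W$ contributes at most $2$ to the sum.

Fix $W$. This fixes
$$X\cap Y=Z\cap W\qquad\text{and}\qquad X\cup Y=Z\cup W\cup\{y\}.$$
So it fixes the components of $X\triangle Y$, the number $j$, and the component $K$ containing $y$. On $K$, the matchings $X$ and $Y$ are determined by alternation, because $y\in Y$. Moreover,
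$$Z\text{ agrees with }Y\text{ on the components before }K,\text{ and with }X\text{ on those after }K. \tag{3}$$
Thus $(X,Y)$ is determined once we know which components precede $K$.

If $K$ is even, we already know this: they are the odd paths and the even components with a smaller least edge. At most one pair $(X,Y)$ contributes, and it contributes at most $1$.

If $K$ is odd, the schedule determines $(X,Y)$, so we count schedules. By (3), the $Z$-heavy paths occupy the odd positions before $K$ and the even positions after $K$. Deleting $K$ from the schedule therefore leaves an ordering of the other $2j$ paths in which the $Z$-heavy ones occupy exactly the odd positions. There are at most $(j!)^2$ such orderings, and $2j+1$ places to reinsert $K$. The contribution is at most
$$\frac{(2j+1)\,(j!)^2}{(j+1)!\,j!}=\frac{2j+1}{j+1}<2. \qquad\square$$

### The spectral gap

The gap $\gamma$ is the largest constant such that $\gamma\operatorname{Var}f\le\mathcal E(f)$ for all $f:\mathcal M_k\to\mathbb R$. Here the variance is under the uniform distribution, and
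$$\mathcal E(f)=\frac1{2kmN_k}\sum_{Z\sim Z'}\big(f(Z)-f(Z')\big)^2,$$
with the sum over ordered pairs.

For every constant $c$ we have $N_k\operatorname{Var}f\le\sum_X(f(X)-c)^2$. Take $c=f(Y^-)$ and sum over $Y\in\mathcal M_{k+1}$. Then apply Cauchy–Schwarz along each route, followed by Lemma 3:
$$\begin{aligned}
N_{k+1}N_k\operatorname{Var}f
&\le\sum_{X,Y}\big(f(X)-f(Y^-)\big)^2\\
&\le(k+1)\sum_{X,Y}\mathbb E\sum_{i=1}^r\big(f(Z_i)-f(Z_{i+1})\big)^2\\
&\le(k+1)\cdot2mN_{k-1}\cdot2kmN_k\,\mathcal E(f).
\end{aligned}$$
Dividing by $N_{k+1}N_k$ proves Theorem 1. $\square$

## 3. Proof of Theorem 2

**Lemma 4.** *If $0\le i\le(1-\delta)\nu$, then $N_i\le\delta^{-1}\Delta^{1/\delta}N_{i+1}$.*

*Proof.* Consider the pairs $(M,Q)$ in which $M\in\mathcal M_i$ and $Q$ is an $M$-augmenting path. Give each pair weight $\Delta^{-\ell}$, where $\ell=|Q\cap M|$. We count the total weight in two ways.

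First fix $M$. Its symmetric difference with a maximum matching contains $s=\nu-i\ge\delta\nu$ disjoint augmenting paths. Together they use at most $i$ edges of $M$. By convexity, their total weight is at least
$$s\Delta^{-i/s}\ge\delta\nu\,\Delta^{1-1/\delta}.$$

Next fix $M'=M\triangle Q\in\mathcal M_{i+1}$, so that $Q$ determines $M$. To trace $Q$, choose its first edge in $M'$ and a direction, in at most $2\nu$ ways. Each of its $\ell$ edges outside $M'$ can then be chosen in at most $\Delta-1$ ways, and the following edge of $M'$ is forced. Each path is traced twice. So the total weight for $M'$ is at most
$$\nu\sum_{\ell\ge0}(1-1/\Delta)^\ell=\nu\Delta .$$

Hence $N_i\,\delta\nu\,\Delta^{1-1/\delta}\le N_{i+1}\,\nu\Delta$. $\square$

Theorem 1, together with Lemma 4 for $i=k-1$ and $i=k$, gives
$$1/\gamma\le T:=8\,\delta^{-2}\Delta^{2/\delta}k^2m^2 .$$
Since $P(Z,Z)\ge1/m$, every eigenvalue of $P$ is at least $-1+2/m\ge-1+1/T$. So $P$ contracts the Euclidean norm of every vector with sum zero by a factor $1-1/T$ or better. Let $\pi$ be the uniform distribution on $\mathcal M_k$. By Cauchy–Schwarz and $N_k\le2^m$, every starting state $Z$ satisfies
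$$\|P^t(Z,\cdot)-\pi\|_{\rm TV}\le\sqrt{N_k}\,(1-1/T)^t\le e^{\,m-t/T}.$$
This is at most $\varepsilon$ once $t\ge T(m+\ln(1/\varepsilon))$. This proves Theorem 2, and hence (1). $\square$

## References

[1] V. Jain and C. Mizgerd, *Rapid mixing of the down-up walk on matchings of a fixed size*, APPROX/RANDOM 2024, LIPIcs 317, 63:1–63:13; arXiv:2408.03466.

[2] V. Jain, W. Perkins, A. Sah and M. Sawhney, *Approximate counting and sampling via local central limit theorems*, STOC 2022.

[3] M. Jerrum and A. Sinclair, *Approximating the permanent*, SIAM J. Comput. 18 (1989), 1149–1178.

[4] P. Dagum, M. Luby, M. Mihail and U. Vazirani, *Polytopes, permanents and graphs with large factors*, FOCS 1988.

[5] A. Sinclair, *Improved bounds for mixing rates of Markov chains and multicommodity flow*, Combin. Probab. Comput. 1 (1992), 351–370.

[6] P. Diaconis and D. Stroock, *Geometric bounds for eigenvalues of Markov chains*, Ann. Appl. Probab. 1 (1991), 36–61.

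[7] M. Jerrum, A. Sinclair and E. Vigoda, *A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries*, J. ACM 51 (2004), 671–697.

[8] J. Hopcroft and R. Karp, *An $n^{5/2}$ algorithm for maximum matchings in bipartite graphs*, SIAM J. Comput. 2 (1973), 225–231.

[9] T. Miao and Y. Yin, *Sampling matchings in near-linear time*, arXiv:2609.21936 (2026).

[10] OpenAI, *A fully polynomial randomized approximation scheme for perfect matchings in general graphs*, preprint, September 2026, github.com/openai/math.

[11] C. Liu and B. Meng, *A simplified proof of the FPRAS for counting perfect matchings*, arXiv:2610.26803 (2026).
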